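# A short proof of cut admissibility for the multi-conclusion fibrational calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merzouga recently extended the Licata–Shulman–Riley framework for substructural and modal logics to sequents with several conclusions. The main theorem about this calculus is that cut is admissible. It is proved first without structural rules at linear modes, and then with them by way of a multicut theorem. We give one short argument for all cases. It never inducts on a pair of derivations, and it uses no ranks and no inversion at linear modes. It also needs fewer hypotheses, since the monoid and comonoid laws can be dropped. Multicut follows from cut in two lines.

## 1. Introduction

In the calculus of [M], a sequent $\Theta;\Gamma\vdash_D\Delta$ has reusable (cartesian) hypotheses $\Theta$, linear hypotheses $\Gamma$ and conclusions $\Delta$. It is indexed by a *descriptor* $D$, which records how these are used. Weakening and contraction at linear modes, on either side, are optional and are called *gates*. The main theorem of [M, §3.2.2] has three parts.

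* **(A) Cut Admissibility.** Without gates, cut is admissible at cartesian and at linear modes.
* **(B) Harmony, affine case.** The same holds with the two weakening gates at every linear mode and their discard laws.
* **(C) Multicut, and Harmony, classical case.** With all four gates at every linear mode and all their coherence laws, multicut and cut are admissible.

**Previous proofs.** The only proof of (A)–(C) that I know is the one in [M]. It first establishes height-preserving weakening, contraction and inversion. It then proves (A) and (B) by induction on the cut formula and the sum of two heights, with a case analysis on the last rules of both derivations. For (C) it introduces ancestor trees and ranks, proves that the earlier operations do not increase rank, and reshapes contraction trees using commutative (co)monoid laws. It then runs a second two-sided analysis on the sum of two ranks, in the manner of Gentzen [Ge].

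The cartesian fragment is due to Licata, Shulman and Riley [LSR], and a unary calculus of the same kind is treated in [CSZ]. For single-conclusion adjoint logics with explicit structural rules, cut is proved through multicut [PP, RP].

**What is new.** We prove one theorem (Theorem 2) that contains (A)–(C). Its only hypothesis is a single inequality per gate, the discard or duplication law of [M]. The proof has three steps.

1. Derivability is closed under substitution of *patterns* for cartesian variables. One induction gives cartesian weakening, contraction and inversion together (Lemma 3).
2. A sequent that can be cut against every *introduction* of a formula can be cut against every derivable sequent. This is an induction on one derivation, with three cases (Lemma 4).
3. Cutting two introductions reduces to smaller cuts by one equation. Two applications of step 2 then finish the proof.

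Height bounds, ranks, tree reshaping and the (co)monoid laws all disappear. The theorem also covers contraction without weakening, a case not treated in [M].

**Credit for ideas.** Treating the two premises of a cut one after the other goes back to Curry [C] and Belnap [B]. Our introductions are modelled on the "freshly introduced" formulas of Urban and Bierman [UB]. The set $X$ in Lemma 4 is a one-sided remnant of Gentzen's mix. Orthogonality comes from Girard [Gi], patterns come from focusing [Z], and the uniform treatment of connectives is as in Shulman [S].

We use only definitions from [M], and no result of [M] or of any other paper. The categorical results of [M] are not our subject. Section 2 restates the calculus in a notation symmetric in inputs and outputs, and the Appendix checks that it is the calculus of [M].

## 2. The calculus

### Descriptors

Fix sets of *cartesian modes* and *linear modes*. Fix *c-generators* $f:p_1,\dots,p_n\to q$ and *ℓ-generators* $h:(p_1,\dots,p_r\mid l_1,\dots,l_m)\to l'_1,\dots,l'_n$ with $m+n\ge1$. Here the $p_i$ and $q$ are cartesian, and the $l_i$ and $l'_j$ are linear.

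A descriptor has a *boundary*, which is a finite set of *names*, each with a mode and a direction (input or output). The cartesian inputs are called *variables* and form the *context*. They may be used any number of times, including zero. All other names are called *ports*. There are two kinds of descriptor.

* A *term* is a first-order term built from c-generators and variables of its context. It has exactly one port, a cartesian output.
* A *net* is a finite graph whose ports are all linear, taken up to isomorphism fixing the boundary. Each vertex has a label $h(t_1,\dots,t_r)$, where the $t_i$ are terms over the context, and has $m$ ordered input sockets and $n$ ordered output sockets. The wires form a mode-preserving bijection from the input ports and output sockets to the output ports and input sockets.

The *identity* $I_{x,y}$ is the term $x$ with output $y$, or the net with a single wire from $x$ to $y$. Its context may contain unused variables.

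**Gluing.** A *plug* $E=(E,e)$ is a descriptor with a marked name $e$. The marked name is bound: it is renamed freely, and it is not counted among the names or in the context of the plug. A name $x$ of $D$ *matches* $E$ if $x$ and $e$ have the same mode and opposite directions. In that case $D[x:=E]$ is defined as follows.

* If $x$ is a variable, substitute the term $E$ for $x$ in $D$.
* If $x$ is the output of the term $D$, substitute $D$ for $e$ in $E$.
* If $x$ is linear, take the disjoint union of the two nets and join the wires that end at $x$ and $e$.

We require that $x$ is not a name of $E$ and that $D$ and $E$ have no port in common. They may share variables. The boundary of the result is the union of the two boundaries without $x$ and $e$. Gluing is symmetric: $D[x:=(E,e)]=E[e:=(D,x)]$.

**Gates.** A *gate* $g$ has a linear mode, a direction, and an arity $n$, which is $0$ (weakening) or $2$ (contraction). Let $T$ be a net with distinct ports $x_1,\dots,x_n$ of that mode and direction. The net $g(T)$ has one new vertex, labelled by the gate's generator. Of its sockets, $n$ take the places of $x_1,\dots,x_n$. The remaining socket is wired to a *new port* $x$ of the same mode and direction. A signature declares some set of gates, possibly empty.

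The *descriptors* are the smallest class that contains the identities and the one-generator terms and nets, over any context, and is closed under gluing and the declared gates.

**2-cells.** Write $D\le D'$ if there is a 2-cell $D\Rightarrow D'$. Thus $\le$ is the least preorder, relating descriptors with the same boundary, that contains a given set of generating pairs and makes gluing and gates monotone.

The generating pairs are required to be closed under renaming and under adding unused variables. Every generating clause above has the same closure, hence so do the class of descriptors and $\le$. A simultaneous substitution $D\mapsto D\rho$ of terms for variables is a composite of these two operations and gluings. It therefore preserves descriptors and is monotone.

The following is all the algebra we need.

**Lemma 1.**

(a) If $x$ is fresh for the substitution $\rho$, then $(D[x:=E])\rho=(D\rho)[x:=E\rho]$. Also $g(T)\rho=g(T\rho)$.

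(b) If $y\ne x$ and $x$ is not a name of $G$, then
$$D[x:=E][y:=G]=D[y:=G]\big[x:=E[y:=G]\big],$$
where on the right a gluing at an absent name is skipped. Also $g(T)[y:=G]=g(T[y:=G])$ if $y$ is not the new port.

*Proof.* (a) A substitution acts on a net only through its vertex labels, so it commutes with joining wires and with adding gate vertices. That it commutes with the two cartesian forms of gluing is the substitution lemma for first-order terms.

(b) If $y$ is a variable, this is (a). Otherwise $y$ is a port of exactly one of $D$ and $E$, and by symmetry we may assume it is a port of $D$. We must then show that the gluings at $x$ and $y$ commute. If $x$ is a variable, this is (a) again. If not, $D$ has two ports and so is a net. In either order we get the disjoint union of the three nets with the same two pairs of wire ends joined. Likewise, a gate and a gluing at another port reattach different wire ends, so they commute. ∎

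### Types and rules

A *type* of mode $p$ is an atom of mode $p$ or a compound type. A *compound type* $A$ consists of a plug $K=(K,k)$, with $k$ of mode $p$, and types $A_1,\dots,A_n$ of the appropriate modes for its other names $k_1,\dots,k_n$. Either $k$ is the only output of $K$, and $A$ is an *F-type*, or $k$ is an input, and $A$ is a *U-type*. The names $k_i$ are bound in $A$ and are chosen fresh at each use.

A *sequent* is a descriptor with a type on each name. So we abbreviate $\Theta;\Gamma\vdash_D\Delta$ to $D$. From now on matching, sharing of variables, substitutions, gates and $\le$ must respect types.

A name $z$ of compound type is *positive* if it has the direction of $k$ (an F-type on the right or a U-type on the left). Otherwise it is *negative*. The letter $K$ always refers to the type of the name under discussion. Write $K_z$ for $K$ with $k$ renamed to $z$, and put
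$$K_z[\vec D]=K_z[k_1:=D_1]\cdots[k_n:=D_n].$$
By Lemma 1 the order of these gluings is immaterial. There are four rules.

| Rule | Premises | Conclusion | Principal names |
|---|---|---|---|
| Id | none | any $D\le I_{x,y}$, with $x,y$ of the same atomic type | $x$ and $y$ |
| Neg | $D[z:=K]$ | $D$, with $z$ negative | $z$ |
| Pos | $D_1,\dots,D_n$ | any $D\le K_z[\vec D]$, with $z$ positive | $z$ |
| Gate | $T$ | any $D\le g(T)$, with $g$ declared | the new port |

In Pos, the plugs $D_i$ have the same context as $D$, and $K_z[\vec D]$ is read over that context even if $n=0$. So a principal variable stays in the premises of Pos, whereas Neg removes it.

Write $\vdash D$ if $D$ is derivable. The rules are invariant under bijective renaming. Hence, in an induction on the height of a derivation, names that occur only in the premises may be taken fresh.

### The theorem

A declared gate $g$ of arity $n$ satisfies the **gate law** if, for every net $g(T)$ with new port $x$ and every matching plug $E$ over the same context,
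$$g(T)[x:=E]\ \le\ g_E\big(T[x_1:=E^1]\cdots[x_n:=E^n]\big).\tag{G}$$
Here $E^1,\dots,E^n$ are copies of $E$ with fresh ports and the same variables. For each unmarked port $u$ of $E$, the operation $g_E$ applies the $n$-ary gate that turns the copies $u^1,\dots,u^n$ into $u$. The law includes the requirement that these gates are declared.

For $n=0$, (G) is the discard law $\mathrm{disc}$ or $\mathrm{disc}^{\mathrm{op}}$ of [M], according to direction. For $n=2$ it is the duplication law $\mathrm{dup}$ or $\mathrm{dup}^{\mathrm{op}}$.

**Theorem 2.** *Suppose every declared gate satisfies (G). If $\vdash D$ and $\vdash E$, and the name $x$ of $D$ matches the plug $E$, then $\vdash D[x:=E]$.*

## 3. The proof

### Step 1: patterns

A *pattern* of cartesian type $A$ over a context $\Theta'$ is one of the following:

* a variable of $\Theta'$ of type $A$;
* if $A$ is an F-type, a term $K[\vec p\,]=K[k_1:=p_1]\cdots[k_n:=p_n]$, where each $p_i$ is a pattern of type $A_i$ over $\Theta'$.

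A *pattern substitution* sends each variable of a context $\Theta$ to a pattern of the same type over a context $\Theta'$. Pattern substitutions are closed under composition. Adding unused variables and identifying variables of the same type are special cases.

**Lemma 3.**

(a) If $D'\le D$ and $\vdash D$, then $\vdash D'$.

(b) If $\vdash D$ and $\rho$ is a pattern substitution, then $\vdash D\rho$.

*Proof.* (a) Induct on the derivation. For Id, Pos and Gate, use transitivity. For Neg, apply the induction hypothesis to $D'[z:=K]\le D[z:=K]$.

Call an inference *strict* if its side condition $\le$, when it has one, is an equality. By (a), when we show by induction that a monotone operation preserves derivability, we may assume that the last inference is strict.

(b) Induct on the derivation, for all $\rho$ at once, with the last inference strict. Suppose it is not Neg at a variable. Then a principal variable, if there is one, has an atomic type or a U-type, so $\rho$ sends it to a variable. Extend $\rho$ by the identity on the fresh variables of the premises. By Lemma 1(a), it turns the inference into an instance of the same rule, and the induction hypothesis derives the new premises.

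Now suppose the last inference is Neg at a variable $z$, with premise $P=D[z:=K]$.

* If $\rho(z)=K[\vec p\,]$, let $\sigma$ send each $k_i$ to $p_i$ and agree with $\rho$ elsewhere. Then $D\rho=P\sigma$, which is derivable by induction.
* If $\rho(z)$ is a variable $z'$ of the same type, let $\rho'$ be $\rho$ followed by $[z':=K]$. This is a pattern substitution of the kind just treated. So $D\rho'=(D\rho)[z':=K]$ is derivable, and Neg gives $D\rho$. ∎

### Step 2: introductions suffice

A plug $(D,x)$ is an *introduction* in each of the following cases.

1. $D$ is an identity $I_{x,y}$ or $I_{y,x}$ of atomic type.
2. $x$ is negative and $\vdash D[x:=K]$.
3. $x$ is positive and $D=K_x[\vec D]$, where the $D_i$ are derivable plugs with the same context as the plug $(D,x)$. In particular, $x$ is not a name of any $D_i$.

For matching plugs, write $D\perp E$ if their gluing, with ports renamed apart, is derivable. This relation is symmetric.

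**Lemma 4.** *Assume (G), and let $E$ be a plug. If $C\perp E$ for every matching introduction $C$, then $D\perp E$ for every matching derivable plug $D$.*

*Proof.* Let $\Xi$ be the context of $E$. Let $D$ be a sequent whose context $\Theta$ is disjoint from $\Xi$, and let $X$ be a set of names of $D$ that match $E$. Define $D^X$ by gluing a copy $E^x$ of $E$ at each $x\in X$. The copies have fresh ports and share the variables $\Xi$. We read $D^X$ over the context $(\Theta\setminus X)\cup\Xi$, also when $X$ is empty. The operation $D\mapsto D^X$ is monotone.

**Claim.** If $\vdash D$, then $\vdash D^X$.

The lemma follows from the claim: rename the variables of $D$ apart from $\Xi$, let $X$ consist of the marked name, and undo the renaming by Lemma 3(b).

We prove the claim by induction on the derivation, for all $X$ at once, with the last inference strict. For a premise $P$, we form $P^X$ by ignoring the members of $X$ that are not names of $P$. Each $P^X$ is derivable by induction.

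*Case 1: $X$ contains no principal name.* According to the last rule, Lemma 1 gives
$$(I_{x,y})^X=I_{x,y},\qquad (D[z:=K])^X=D^X[z:=K],$$
$$(K_z[\vec D])^X=K_z[\vec D^X],\qquad g(T)^X=g(T^X).$$
In the first equation, $X$ consists of unused variables, so only the context changes. The second uses $z\notin\Xi$. In the third, a variable in $X$ belongs to every premise, and a port in $X$ belongs to exactly one. In each case the same rule derives $D^X$ from the sequents $P^X$.

*Case 2: some $x\in X$ is principal in Id, Neg or Pos.* The set $Y=X\setminus\{x\}$ contains no principal name, because the two principal names of Id have opposite directions. We construct an introduction $(C,x)$ with $D^X=C[x:=E^x]$. The hypothesis of the lemma then gives $\vdash D^X$.

* For Id, take $C=D^Y$, which is again an atomic identity.
* For Neg, take $C=D^Y$. Then $C[x:=K]=(D[x:=K])^Y$ is derivable by induction.
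* For Pos, take $C=K_x[\vec D^X]$. The $D_i^X$ are derivable by induction, and $x$ is not a name of any of them, even if $x$ is a variable. By Lemma 1, both $D^X$ and $C[x:=E^x]$ are $K_x[x:=E^x]$ with the $D_i^X$ glued at the $k_i$.

*Case 3: $D=g(T)$ and the new port $x$ lies in $X$.* Put $Y=X\setminus\{x\}$ and $Z=Y\cup\{x_1,\dots,x_n\}$. The $x_i$ have the type and direction of $x$, so they match $E$. By Lemma 1 and (G),
$$D^X=g(T^Y)[x:=E^x]\ \le\ g_{E^x}(T^Z).$$
By induction $\vdash T^Z$. Applications of Gate derive the right-hand side, and Lemma 3(a) gives $\vdash D^X$. ∎

### Step 3: proof of Theorem 2

Induct on the type $A$ of the glued names. We first show that any two matching introductions of type $A$ are related by $\perp$.

If $A$ is an atom, both are identities. Their gluing is an identity, which Id derives.

If $A$ is compound, one of them is negative, say $(D,x)$, so that $\vdash D[x:=K]$. The other is $E=(K_e[\vec E],e)$, where the $E_i$ are derivable and $e$ is not a name of any $E_i$. By Lemma 1(b),
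$$D[x:=E]=D[x:=K][k_1:=E_1]\cdots[k_n:=E_n].$$
The right-hand side arises from derivable sequents by $n$ gluings at the smaller types $A_1,\dots,A_n$, so it is derivable by induction. If $n=0$, the left-hand side may have additional unused variables, which Lemma 3(b) supplies.

Now apply Lemma 4 to each introduction of type $A$. It shows that every such introduction is related by $\perp$ to every matching derivable plug. Since $\perp$ is symmetric, every derivable plug marked at type $A$ therefore satisfies the hypothesis of Lemma 4. A second application shows that it is related by $\perp$ to every matching derivable plug. ∎

## 4. Consequences

**Corollary 5.** *Statements (A), (B) and (C) hold. In (C), the discard and duplication laws suffice. Cut and multicut also hold when only the two contraction gates are declared at every linear mode, with their duplication laws.*

*Proof.* In each case every declared gate satisfies (G), vacuously so in (A). Theorem 2 at a variable gives the two cartesian cuts, into a cartesian and into a linear sequent:
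$$\frac{\Theta\vdash_{D_1}y{:}A\qquad\Theta,x{:}A\vdash_{D_2}u{:}B}{\Theta\vdash_{D_1\circ_{y,x}D_2}u{:}B}\qquad\qquad\frac{\Theta\vdash_{D_1}y{:}A\qquad\Theta,x{:}A;\Gamma\vdash_{D_2}\Delta}{\Theta;\Gamma\vdash_{D_1\circ_{y,x}D_2}\Delta}$$
Here $D_1\circ_{y,x}D_2$ is the notation of [M] for $D_2[x:=(D_1,y)]$. At a linear port, Theorem 2 gives the linear cut:
$$\frac{\Theta;\Gamma\vdash_{D_1}\Delta,y{:}A\qquad\Theta;\Gamma',x{:}A\vdash_{D_2}\Delta'}{\Theta;\Gamma,\Gamma'\vdash_{D_1\circ_{y,x}D_2}\Delta,\Delta'}$$

Multicut is the following statement. Let $D_1$ be derivable with linear outputs $y_1,\dots,y_m$ of type $A$, and let $D_2$ be derivable with linear inputs $x_1,\dots,x_r$ of type $A$, where $m,r\ge1$. Let $M$ be any tree of binary gates merging the $y_i$ into $y_0$, and let $W$ be any such tree merging the $x_j$ into $x_0$. Then $(D_1\cdot M)\circ_{y_0,x_0}(W\cdot D_2)$ is derivable.

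To prove it, derive $D_1\cdot M$ and $W\cdot D_2$ with one Gate inference for each internal node of the trees. Then cut once. ∎

The proof of Theorem 2 used neither identity expansion nor a general inversion lemma. Both are now quick to obtain. Inversion holds even when gates act on the inverted formula, although we claim no height bound.

**Corollary 6.** *Every identity $I_{x,y}$, at any type $A$, is derivable. If (G) holds, $\vdash D$ and $z$ is negative, then $\vdash D[z:=K]$.*

*Proof.* Induct on $A$. For an atom use Id. For a compound type, Pos derives $K$ from identities at the $A_i$, because gluing an identity only renames. Exactly one of $x,y$ is negative, and gluing $K$ to $I_{x,y}$ there gives a renamed copy of $K$, possibly with additional unused variables. So Lemma 3(b) and Neg give $\vdash I_{x,y}$. The second statement is Theorem 2 applied to $D$ and $K$. ∎

**The hypothesis (G) cannot simply be omitted.** Take one linear mode, both weakening gates, one further generator $h:l\to l$, and no generating 2-cells, so that $\le$ is equality. Let $P$ be an atom, and let $A$ be the F-type with descriptor $h$ and component $P$.

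Pos derives $a{:}P\vdash_h y{:}A$ from an identity, and Gate derives $x{:}A,u{:}P\vdash v{:}P$ from an identity. Their gluing has only atoms on its boundary and contains an $h$-vertex. A derivation of it could use only Id and Gate, and these never produce an $h$-vertex. So cut fails.

## Appendix. Agreement with the definitions of [M]

**Descriptors.** In [M] a descriptor is written as a set of assignments and a set of redirections, modulo renaming of internal variables. Code a term or net in that form as follows. Give a fresh internal variable to each output socket and to each occurrence of a non-variable subterm. Write one assignment for each vertex and each such occurrence, and one redirection for each output. The term or net can be read back from its code. In particular, distinct vertices give distinct assignments, since every vertex has a socket.

The composition $\circ_{y,x}$ of [M] grafts a fresh copy of the producer at each occurrence of $x$. On codes, this is substitution when $x$ is cartesian. When $x$ is linear it occurs exactly once, and the operation joins two wires. The four gate operations of [M] add our gate vertices. Its rules c-Comp, ℓ-Pos-Comp and ℓ-Neg-Comp glue their premises to a single generator, and with identity premises they give the one-generator descriptors.

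Identities, these three rules, composition and gates are all the generating clauses of [M]. By induction on generation, in both directions, its well-formed descriptor classes are exactly the codes of our descriptors. As in the conventions of [M], contexts may be reordered freely.

**2-cells.** The rules 2-Form, 2-Identity, 2-Comp, 2-Subst and 2-Gate say respectively that $\le$ contains the generators, is reflexive, is transitive, and is preserved by gluing and by gates. Closure of the generators under renaming and weakening is part of the definition of a signature. Equations between 2-cells play no role in derivability.

**Rules.** The type $F^y_{D_F}(\Theta_F;\Gamma_F)$ has the plug $(D_F,y)$, and $U^{D_U}_x(\Theta_U;\Gamma_U\mid\Delta_U)$ has the plug $(D_U,x)$. Sorting our rules by their principal name gives exactly the rules of [M].

| Here | In [M] |
|---|---|
| Id | $\mathsf v$, $\mathsf v_{\mathsf l}$ |
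| Neg at a variable | $F_{\mathsf c}$L, $F_{\mathsf c}$L-in-l |
| Neg at a linear input | $F_{\mathsf l}$L |
| Neg at an output | $U_{\mathsf c}$R, $U_{\mathsf{shift}}$R, $U_{\mathsf l}$R |
| Pos at a variable | $U_{\mathsf c}$L, $U_{\mathsf c}$L-in-l ($K$ a term), $U_{\mathsf{shift}}$L ($K$ a net) |
| Pos at a linear input | $U_{\mathsf l}$L |
| Pos at an output | $F_{\mathsf c}$R, $F_{\mathsf l}$R |
| Gate | weak, coweak, contr, cocontr |

The premises of Pos glued at the variables, the linear inputs and the outputs of $K$ are the three premise families of [M], indexed there by $\sigma_a$, $D_{\bar x_i}$ and $D_{\bar y_j}$.
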